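\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\WF}{\operatorname{WF}}
\newcommand{\Ssp}{\operatorname{SS}}
\newcommand{\AC}{\operatorname{AC}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\Gtemp}{\widehat{G}_{\mathrm{temp}}}
\newcommand{\Greg}{\widehat{G}_{\mathrm{temp}}^{\,\prime}}

\begin{document}

\title{Wave Front Sets of Integrals of Singular Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22E46, 22E45, 35A18}


\keywords{Wave Front Set, Singular Spectrum, Real Reductive Algebraic Group, Infinitesimal Character, Tempered Representation, Microlocal Regularity}

\begin{abstract}
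A short proof is given of a theorem of Harris: the singular spectrum of a direct integral of singular representations of a real, reductive algebraic group $G$ contains no regular, semisimple element. Distribution characters are not used. Each matrix coefficient is extended to a solution of two differential equations on $G\times\mathbb{C}$, and the theorem is read off from their principal symbols.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of \cite{Har}, the sequel by Harris to the work of Harris, He, and \'{O}lafsson \cite{HHO}.

Suppose $(\pi,V)$ is a unitary representation of a Lie group $G$ with Lie algebra $\mathfrak{g}$. For a continuous function $f$ on $G$, write $\WF_e(f)\subset\Ssp_e(f)\subset i\mathfrak{g}^*$ for the fibers at the identity of its smooth and analytic wave front sets. The \emph{wave front set} and the \emph{singular spectrum} of $\pi$, which go back to Howe \cite{How} and Kashiwara-Vergne \cite{KV}, are
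$$\WF(\pi)=\overline{\bigcup_{u,v\in V}\WF_e(\pi(g)u,v)},\qquad \Ssp(\pi)=\overline{\bigcup_{u,v\in V}\Ssp_e(\pi(g)u,v)}.$$

From now on, $G$ is a real, reductive algebraic group, by which we mean the group of real points of a connected reductive group defined over $\mathbb{R}$. (Connectedness is removed at the end of Section 3.) Give the unitary dual $\widehat{G}$ the Fell topology. Write $\Gtemp$ for the tempered dual and $\Greg$ for the part of it with regular infinitesimal character. Write $i(\mathfrak{g}^*)'$ for the regular, semisimple part of $i\mathfrak{g}^*$. The \emph{singular} representations and the \emph{singular} elements are the members of
$$\widehat{G}_s=\widehat{G}-\Greg\qquad\text{and}\qquad i\mathfrak{g}_s^*=i\mathfrak{g}^*-i(\mathfrak{g}^*)'.$$
Every unitary representation has a decomposition
\begin{equation}\label{eq:decomposition}
\pi\simeq\int_{\widehat{G}}^{\oplus}\pi_\sigma\,d\mu(\sigma)
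\end{equation}
in which $\pi_\sigma$ is a multiple of $\sigma$ (see Chapter 8 of \cite{Di77}), and $\supp\pi$ denotes the support of $\mu$.

\begin{theorem}[Harris]\label{maintheorem}
Suppose $G$ is a real, reductive algebraic group, and suppose $\pi$ is a unitary representation of $G$ whose support lies in $\widehat{G}_s$, or more generally in the closure of $\widehat{G}_s$. Then
$$\WF(\pi)\subset\Ssp(\pi)\subset i\mathfrak{g}_s^*.$$
\end{theorem}

This is Theorem 1.1 of \cite{Har}, apart from the passage to the closure. The closure can be strictly larger, since the complementary series of $\operatorname{SL}(2,\mathbb{R})$ has two discrete series among its limits.

The only earlier proof known to us is the one in \cite{Har}. It expands irreducible characters into standard characters, with a uniform bound on the coefficients, and represents these by contour integrals following Duflo and Rossmann. It then determines the asymptotics of the contours, estimates the integrals uniformly using Harish-Chandra's invariant integral, and returns from characters to matrix coefficients by an argument from \cite{HHO}.

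None of these steps is needed here. In Section 2, we check that the infinitesimal character $\lambda$ of a singular representation $\sigma$ has a root $\alpha$ for which $c=\langle\lambda,\alpha\rangle$ lies in a fixed compact interval. The matrix coefficients of $\sigma$ are then annihilated by a central differential operator $\sum_j c^jz_j$ whose principal symbol is the discriminant. This operator varies with $\sigma$, so it does not annihilate an integral of matrix coefficients. In Section 3, we multiply the integrand by $e^{cs}$, with $s$ a new complex variable. This turns $c$ into a derivative and yields one equation for the whole integral. Two textbook theorems on analytic wave front sets finish the proof.
\bigskip

The applications in \cite{Har} rest on the following consequence, which we recall in Section 4. Let $\mathcal{O}_\sigma\subset i\mathfrak{g}^*$ be the finite union of coadjoint orbits attached to $\sigma\in\Gtemp$ (see \cite{Ro78}, \cite{Ro80}). The \emph{asymptotic cone} $\AC(S)$ of a set $S$ consists of $0$ and the points all of whose open conic neighborhoods meet $S$ in an unbounded set.

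\begin{corollary}[Harris]\label{cor}
Every unitary representation $\pi$ of $G$ satisfies
$$\Ssp(\pi)\cap i(\mathfrak{g}^*)'\subset\AC\Bigg(\bigcup_{\sigma\in\supp\pi\,\cap\,\Greg}\mathcal{O}_\sigma\Bigg).$$
\end{corollary}

Two remarks on earlier work are in order. First, it is known that nontempered unitary representations have infinitesimal characters near the walls. Versions of this appear in the proof of Lemma 2.2 of \cite{Har}, in Section 9 of Nelson-Venkatesh \cite{NV}, and in Theorem 1.5 of Harris-Oshima \cite{HO}. Lemma \ref{walllemma} below is a variant, obtained as in \cite{Har} and \cite{NV} from the Langlands classification and Hermitian symmetry. We prove it in full.

Second, for one irreducible representation it is classical to bound the wave front set by means of the center of the enveloping algebra (see \cite{How}). Trading a spectral parameter for a derivative in an extra variable is also an old device, used for instance by Agmon \cite{Ag}. The contribution of this paper is to apply that device to the parameter $c$, which reduces the problem for a direct integral to the regularity theorem for a single function.

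\section{On Infinitesimal Characters and Walls}

We may assume that $\mathfrak{g}$ is not abelian, as otherwise $\widehat{G}_s$ is empty. Realize $G$ as a subgroup of $\operatorname{GL}(n,\mathbb{R})$ stable under transpose, and put $K=G\cap\operatorname{O}(n)$. The trace form identifies $\mathfrak{g}_{\mathbb{C}}^*$ with $\mathfrak{g}_{\mathbb{C}}$ and gives a complex bilinear form $\langle\cdot,\cdot\rangle$ on $\mathfrak{g}_{\mathbb{C}}^*$. Let $r$ be the rank of $\mathfrak{g}_{\mathbb{C}}$, let $d=\dim\mathfrak{g}-r$, and define polynomials $D_j$ on $\mathfrak{g}_{\mathbb{C}}^*$ by
$$\det(c-\operatorname{ad}\xi)=c^r\sum_{j=0}^d D_j(\xi)\,c^j.$$
Then $D_j$ is invariant and homogeneous of degree $d-j$, and
\begin{equation}\label{eq:discriminant}
i\mathfrak{g}_s^*=\{\xi\in i\mathfrak{g}^*\mid D_0(\xi)=0\}.
\end{equation}
In particular, $i\mathfrak{g}_s^*$ is a closed cone containing $0$.

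Let $\mathfrak{h}\subset\mathfrak{g}$ be any Cartan subalgebra, let $\Delta$ and $W$ be the root system and Weyl group of $(\mathfrak{g}_{\mathbb{C}},\mathfrak{h}_{\mathbb{C}})$, and let $\rho$ be half the sum of a positive system. The Harish-Chandra isomorphism identifies the center of $\mathcal{U}(\mathfrak{g}_{\mathbb{C}})$ with the $W$ invariant polynomials on $\mathfrak{h}_{\mathbb{C}}^*$. It is an isomorphism of filtered algebras, and its associated graded map is Chevalley's restriction isomorphism (see Sections 7.3 and 7.4 of \cite{Di96}). Hence there are central elements $z_j$, independent of $\mathfrak{h}$, with two properties:
\begin{itemize}
\item $z_j$ has order at most $d-j$, and its symbol in that degree is $D_j$;
\item $z_j$ acts by $D_j(\lambda)$ in any representation with infinitesimal character $\lambda\in\mathfrak{h}_{\mathbb{C}}^*$.
\end{itemize}
Thus, if $\sigma\in\widehat{G}$ has infinitesimal character $\lambda$ and $c\in\mathbb{C}$, then $\sum_j c^jz_j$ acts in $\sigma$ by the scalar
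$$Q_\sigma(c):=\sum_{j=0}^d D_j(\lambda)\,c^j=\prod_{\alpha\in\Delta}\big(c-\langle\lambda,\alpha\rangle\big).$$
\bigskip

Next, we recall the Langlands classification. Let $P=MAN$ be a parabolic subgroup, possibly $G$ itself, with $MA$ stable under transpose. Let $\tau$ be an irreducible, tempered representation of $M$, and let $\nu\in\mathfrak{a}_{\mathbb{C}}^*$ satisfy $\langle\RE\nu,\beta\rangle>0$ for all weights $\beta$ of $\mathfrak{a}$ in $\mathfrak{n}$. Write $\rho_P$ for half the sum of these weights, counted with multiplicity. Let $\pi_\nu$ be the representation obtained from $\tau\otimes e^\nu\otimes 1$ by normalized induction. It acts by right translation on functions on $G$, and we give it the $L^2$ inner product over $K$. Let $I$ be its space of $K$ finite vectors, an admissible $(\mathfrak{g},K)$ module, and put
$$(\mathcal{A}\varphi)(g)=\int_{\overline{N}}\varphi(\overline{n}g)\,d\overline{n}\qquad(\varphi\in I).$$

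\begin{proposition}[Langlands]\label{langlands}
The integral $\mathcal{A}$ defines a nonzero $(\mathfrak{g},K)$ map from $I$ to the representation induced from $MA\overline{N}$ with the same data.
\begin{enumerate}
\item Every irreducible $(\mathfrak{g},K)$ module is isomorphic to $I/\ker\mathcal{A}$ for some $(P,\tau,\nu)$.
\item If $\varphi,\psi\in I$, and if $X\in\mathfrak{a}$ satisfies $\beta(X)>0$ for all weights $\beta$ of $\mathfrak{a}$ in $\mathfrak{n}$, then, with $d\overline{n}$ suitably normalized,
$$\lim_{t\to\infty}e^{t(\rho_P-\nu)(X)}\big(\pi_\nu(\exp tX)\varphi,\psi\big)=\big((\mathcal{A}\varphi)(e),\psi(e)\big).$$
\end{enumerate}
\end{proposition}

See \cite{La} for the original reference, and Sections 5.3 and 5.4 of \cite{Wa} or Section IV.4 of \cite{BW} for expositions. The following Lemma is the only place where we use that our representations are singular.

\begin{lemma}\label{walllemma}
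Put $R=2|\rho|\max_{\alpha\in\Delta}|\alpha|$. For every $\sigma\in\widehat{G}_s$, the polynomial $Q_\sigma$ has a zero in the interval $[0,R]$.
\end{lemma}

\begin{proof}
If the infinitesimal character of $\sigma$ is singular, then $Q_\sigma(0)=0$. So suppose it is regular, in which case $\sigma$ is not tempered. Realize the $(\mathfrak{g},K)$ module of $\sigma$ as $I/\ker\mathcal{A}$. Then $\RE\nu\neq0$, for otherwise $P=G$ and $\sigma=\tau\otimes e^\nu$ is tempered.

First, we bound $\RE\nu$. Since $\ker\mathcal{A}$ is a proper $K$ stable subspace of the admissible module $I$, some nonzero $\psi\in I$ is orthogonal to it. After translating by $K$, we may assume $\psi(e)\neq0$. The vectors $(\mathcal{A}\varphi)(e)$, for $\varphi\in I$, form a nonzero $(\mathfrak{m},K\cap M)$ submodule of $\tau$, hence a dense subspace. We can therefore choose $\varphi$ so that the limit in Proposition \ref{langlands} is nonzero. As $\psi\perp\ker\mathcal{A}$, the function $(\pi_\nu(g)\varphi,\psi)$ is a $K$ finite matrix coefficient of the unitary representation $\sigma$, so it is bounded. This forces $\RE\nu(X)\leq\rho_P(X)$ for every $X$ as in the Proposition. Taking $X$ dual to $\RE\nu$ gives $|\RE\nu|^2\leq\langle\rho_P,\RE\nu\rangle$, and so
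\begin{equation}\label{eq:realpart}
|\RE\nu|\leq|\rho_P|\leq|\rho|.
\end{equation}

Second, we use Hermitian symmetry. Take $\mathfrak{h}=\mathfrak{b}\oplus\mathfrak{a}$, with $\mathfrak{b}$ a transpose stable Cartan subalgebra of $\mathfrak{m}$. If $\lambda_\tau\in\mathfrak{b}_{\mathbb{C}}^*$ represents the infinitesimal character of $\tau$, then $\lambda=\lambda_\tau+\nu$ represents that of $\sigma$ (see Proposition 8.22 of \cite{Kn}). Let a bar denote conjugation with respect to $\mathfrak{h}$. The complex conjugate of a unitary representation is its contragredient. Hence $-\overline{\lambda}\in W\lambda$, and likewise $-\overline{\lambda_\tau}$ is conjugate to $\lambda_\tau$ under the Weyl group of $\mathfrak{m}_{\mathbb{C}}$, which fixes $\mathfrak{a}_{\mathbb{C}}^*$ pointwise. It follows that $\lambda_\tau-\overline{\nu}\in W\lambda$. In other words,
\begin{equation}\label{eq:hermitian}
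\lambda-w\lambda=2\RE\nu
\end{equation}
for some $w\in W$, and $w\neq1$ because $\RE\nu\neq0$.

Finally, call a complex number \emph{positive} if it has positive imaginary part or is a positive real number. Since $\lambda$ is regular, the roots $\alpha$ with $\langle\lambda,\alpha\rangle$ positive form a positive system. The system defined in the same way by $w\lambda$ is its image under $w\neq1$, so the two systems differ. Thus there is a root $\alpha$ for which $\langle\lambda,\alpha\rangle$ and $-\langle w\lambda,\alpha\rangle$ are both positive. By (\ref{eq:hermitian}), their sum is $2\langle\RE\nu,\alpha\rangle$, which is real because roots are real on $\mathfrak{a}$. Both numbers are therefore real, and (\ref{eq:realpart}) gives
$$0<\langle\lambda,\alpha\rangle<2\langle\RE\nu,\alpha\rangle\leq R.$$
Since $\langle\lambda,\alpha\rangle$ is a zero of $Q_\sigma$, the Lemma is proved.
\end{proof}

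\section{On Integrals of Matrix Coefficients}

We need two general facts about the analytic wave front set $\Ssp(F)$ of a function $F$. The zero covector plays no role, since $0\in i\mathfrak{g}_s^*$, and we exclude it from $\Ssp(F)$.

\begin{proposition}[Sato, H\"{o}rmander]\label{microlocal}
Suppose $F$ is a continuous function on a real analytic manifold $X$.
\begin{enumerate}
\item If $L$ is a differential operator with analytic coefficients and $LF=0$ as a distribution, then the principal symbol of $L$ vanishes on $\Ssp(F)$.
\item If $Y\subset X$ is an analytic submanifold and no element of $\Ssp(F)$ is conormal to $Y$, then each element of $\Ssp(F|_Y)$ is the restriction of an element of $\Ssp(F)$.
\end{enumerate}
\end{proposition}

These are Theorems 8.6.1 and 8.5.1 of \cite{Hor}; see \cite{SKK} for Sato's theory. The latter Theorem concerns the distributional pullback to $Y$. For continuous $F$ this is the ordinary restriction, because mollifications converge to $F$ both locally uniformly and in the sense in which pullback is continuous (see Theorems 8.2.3 and 8.2.4 of \cite{Hor} and their proofs).

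View the $z_j$ as left invariant differential operators on $G$. If $f$ is a matrix coefficient of a multiple of $\sigma\in\widehat{G}$, then
\begin{equation}\label{eq:eigen}
\sum_{j=0}^d c^jz_jf=Q_\sigma(c)f\qquad(c\in\mathbb{C})
\end{equation}
as distributions. Indeed, this holds for smooth vectors and is preserved under uniform limits. For $a\geq0$, put
$$E_a=\{\sigma\in\widehat{G}\mid Q_\sigma\ \text{has a zero in}\ [0,a]\}.$$

\begin{lemma}\label{closedlemma}
Each $E_a$ is closed in $\widehat{G}$.
\end{lemma}

\begin{proof}
Suppose $\sigma$ is in the closure of $E_a$. Then some nonzero matrix coefficient $f$ of $\sigma$ is a locally uniform limit of matrix coefficients $f_n$ of representations $\sigma_n\in E_a$ (see 18.1.5 of \cite{Di77}). Choose a zero $c_n\in[0,a]$ of $Q_{\sigma_n}$, and pass to a subsequence with $c_n\to c$. Letting $n\to\infty$ in $\sum_jc_n^jz_jf_n=0$ gives $Q_\sigma(c)f=0$. Hence $\sigma\in E_a$.
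\end{proof}

We come now to the main step.

\begin{lemma}\label{mainlemma}
Suppose $(\pi,V)$ is a unitary representation of $G$ with $\supp\pi\subset E_a$ for some $a\geq0$. Then $\Ssp_e(\pi(g)u,v)\subset i\mathfrak{g}_s^*$ for all $u,v\in V$.
\end{lemma}

\begin{proof}
Write $u=(u_\sigma)$ and $v=(v_\sigma)$ according to (\ref{eq:decomposition}), and put
$$f_\sigma(g)=(\pi_\sigma(g)u_\sigma,v_\sigma).$$
For $\sigma\in E_a$, let $c_\sigma$ be the least zero of $Q_\sigma$ in $[0,a]$. The function $\sigma\mapsto c_\sigma$ is Borel, since its sublevel sets are the closed sets $E_b$ with $b\leq a$. For $g\in G$ and $s=x+iy\in\mathbb{C}$, define
$$F(g,s)=\int_{E_a}e^{c_\sigma s}f_\sigma(g)\,d\mu(\sigma).$$
The integrand is bounded by $e^{a|s|}|u_\sigma||v_\sigma|$, and $|u_\sigma||v_\sigma|$ is $\mu$ integrable. Therefore $F$ is continuous on $G\times\mathbb{C}$, and
$$F(g,0)=(\pi(g)u,v).$$

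Consider the following two left invariant operators on $G\times\mathbb{C}$, of orders $1$ and $d$:
$$L_1=\partial_x+i\partial_y,\qquad L_2=\sum_{j=0}^d z_j\,\partial_x^j.$$
The function $e^{c_\sigma s}f_\sigma(g)$ is holomorphic in $s$, so $L_1$ annihilates it. By (\ref{eq:eigen}), $L_2$ multiplies it by $Q_\sigma(c_\sigma)=0$. Neither operator depends on $\sigma$. Pairing with a test function and applying Fubini's theorem, we obtain
$$L_1F=L_2F=0$$
as distributions.

Use left translation to write a covector at any point of $G\times\mathbb{C}$ as $(\xi,\eta_1,\eta_2)\in i\mathfrak{g}^*\times i\mathbb{R}\times i\mathbb{R}$. The principal symbols of $L_1$ and $L_2$ are
$$\eta_1+i\eta_2\qquad\text{and}\qquad\sum_{j=0}^dD_j(\xi)\,\eta_1^j.$$
By part (1) of Proposition \ref{microlocal}, both vanish on $\Ssp(F)$. The first equation gives $\eta_1=\eta_2=0$, and the second then gives $D_0(\xi)=0$. In view of (\ref{eq:discriminant}), every covector in $\Ssp(F)$ has the form $(\xi,0,0)$ with $0\neq\xi\in i\mathfrak{g}_s^*$. No such covector is conormal to $G\times\{0\}$. Part (2) of Proposition \ref{microlocal} now yields $\Ssp_e(F(\cdot,0))\subset i\mathfrak{g}_s^*$.
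\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
By Lemma \ref{walllemma} and Lemma \ref{closedlemma}, the closure of $\widehat{G}_s$ is contained in $E_R$. Thus Lemma \ref{mainlemma} applies to every matrix coefficient of $\pi$. Since $i\mathfrak{g}_s^*$ is closed, $\Ssp(\pi)\subset i\mathfrak{g}_s^*$. The inclusion $\WF(\pi)\subset\Ssp(\pi)$ holds for every unitary representation.
\end{proof}

The Theorem remains true when the underlying algebraic group is disconnected. The polynomials $D_j$, and hence the elements $z_j$, are still $G$ invariant, so $Q_\sigma$ is defined for $\sigma\in\widehat{G}$. Let $G_1$ be the group of real points of the identity component. A singular representation of $G$ restricts to a finite sum of mutually conjugate singular representations of $G_1$, so Lemma \ref{walllemma} for $G_1$ implies it for $G$. The present section makes no use of connectedness.

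\section{Applications to Induction and Restriction Problems}

For completeness, we deduce Corollary \ref{cor} by the argument in Section 4 of \cite{Har}. The additional input is Theorem 1.2 of \cite{HHO}, which states that
$$\Ssp(\pi')=\AC\Bigg(\bigcup_{\sigma\in\supp\pi'}\mathcal{O}_\sigma\Bigg)\qquad\text{whenever}\ \supp\pi'\subset\Gtemp.$$

Restrict $\mu$ to the closure of $\widehat{G}_s$ and to its complement, and let $\pi=\pi_1\oplus\pi_2$ be the resulting decomposition. Each matrix coefficient of $\pi$ is a sum of one of $\pi_1$ and one of $\pi_2$. So by Theorem \ref{maintheorem}, a regular, semisimple element $\xi\in\Ssp(\pi)$ belongs to $\Ssp(\pi_2)$. Since $\Gtemp$ is closed, $\supp\pi_2\subset\supp\pi\cap\Gtemp$, and the displayed formula applies to $\pi_2$. On $\mathcal{O}_\sigma$, the polynomial $D_0$ takes its value at the infinitesimal character of $\sigma$ (see \cite{Ro78}, \cite{Ro80}). The orbits with $\sigma\notin\Greg$ therefore miss the open cone $i(\mathfrak{g}^*)'$, which contains $\xi$, and they may be dropped from the union. This proves Corollary \ref{cor}.

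Corollaries 1.2, 1.3, and 1.4 of \cite{Har} follow as in that paper, by applying Corollary \ref{cor} to an induced or a restricted representation and inserting the lower bounds from Theorem 1.1 of \cite{HHO} and Proposition 1.5 of \cite{How}.

\end{document}
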